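\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{CpctLem}{Compactness Lemma}
\newtheorem*{CompLem}{Comparison Lemma}
\newtheorem*{DecayLem}{Decay Lemma}
\newtheorem*{CircLem}{Circle Lemma}
\newtheorem*{EntLem}{Entropy Lemma}
\newtheorem*{LatLem}{Lattice Lemma}
\newtheorem*{NetLem}{Network Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\def\ep{\varepsilon}
\def\real{{\mathbb R}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\II{{\mathcal I}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1:}}
\begin{document}
\title[Higher-order fractional embedding]
{Best constants and extremals for higher-order fractional embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Beckner's extension of the Bourgain-Brezis-Mironescu theorem bounds a Lebesgue norm of $f$ by the $W^{\beta,p}$ seminorm of $(-\Delta)^{\alpha/2}f$. Its best constant and extremals were known for $p=2$. Here the best constant is found for all parameters up to an absolute factor, which tends to one as $(\alpha+\beta)/n\to0$. Extremals always exist. They are unique up to symmetries for every $\alpha>0$ when $1\le p\le2$, and uniqueness fails for certain larger $p$.
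\end{abstract}
\maketitle

Explicit solutions of sharp fractional embedding problems usually come from conformal symmetry. For higher-order Besov norms this symmetry is present only at $p=2$. For other exponents one still has rearrangement and dilation. We show that these are enough to fix the size of the best constant and, for $p\le2$, to single out one extremal. We also show that uniqueness cannot extend to all $p$.

\section{The embedding constant}

Let $\Lambda_\alpha=(-\Delta/4\pi^2)^{\alpha/2}$ and $I_\alpha=\Lambda_\alpha^{-1}$. Throughout, $\alpha>0$, $0<\beta<1$, $1\le p<n/(\alpha+\beta)$, and
\begin{gather*}
[g]^p=\int_{\real^n\times\real^n}\frac{|g(x)-g(y)|^p}{|x-y|^{n+p\beta}}\,dx\,dy,\\
\lambda=\frac np-\beta,\qquad q=\frac n{\lambda-\alpha},\qquad
\delta=\frac{\alpha+\beta}n=\frac1p-\frac1q .
\end{gather*}
Theorem 1 of \cite{B} states that $[\Lambda_\alpha f]^p\ge c\|f\|_q^p$ for Schwartz functions $f$, with an unspecified $c>0$. By density the best $c$ is $S^{-p}$, where $S$ is the least constant in
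\begin{equation}\label{main}
\|I_\alpha g\|_q\le S\,[g],\qquad g\in\dot W=\{g\in L^{n/\lambda}(\real^n):[g]<\infty\}.
\end{equation}
Functions are real. An \emph{extremal} is a function $g\ne0$ giving equality. The \emph{symmetries} are translations, dilations and multiplication by nonzero constants.

For $p=2$, Beckner \cite[Theorem 2]{B} obtained $S$ from Lieb's theorem \cite{Lieb}, which also identifies the extremals. Most other work concerns $\alpha=0$. There the dependence of $S$ on $\beta$, for fixed $n$ and $p$, is given in \cite{BBM}, \cite{MS}, and the case $p=1$ is solved in \cite{FS}. For decay and symmetry of solutions see \cite{BMS}, \cite{XY}, \cite{LSW}. Existence of extremals for related higher-order seminorms is treated in \cite{BG}. The nearest uniqueness theorem is that of Lu \cite{Lu}, for the Hardy-Littlewood-Sobolev inequality of order $2\le\alpha<n$. None of these results classifies the extremals of \eqref{main} for $p\neq2$.

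Fix $e\in S^{n-1}$ and set
\begin{gather*}
D=\int_{\real^n}\frac{\big|1-|y|^{-\lambda}\big|^p}{|y-e|^{n+p\beta}}\,dy,\qquad
m(\lambda)=\pi^\alpha\,
\frac{\Gamma(\frac{\lambda-\alpha}2)\,\Gamma(\frac{n-\lambda}2)}
{\Gamma(\frac\lambda2)\,\Gamma(\frac{n-\lambda+\alpha}2)},\\
\omega_+=\lambda-\alpha,\qquad \omega_-=n-\lambda,\qquad
\omega=\min(\omega_+,\omega_-),\qquad \Omega=\min(\omega,\sqrt\omega).
\end{gather*}

\begin{thm}\label{size}
Let $A=m(\lambda)\,D^{-1/p}\,\big(\Omega/|S^{n-1}|\big)^{\delta}$. For all admissible $n,p,\alpha,\beta$,
\[
\frac1{84}\le\Big(\frac\delta{84}\Big)^{\delta}\le\frac SA\le\Big(\frac5\delta\Big)^{\delta}\le5 .
\]
Extremals exist, and each is radial and nonincreasing up to sign and translation.
\end{thm}

\begin{thm}\label{unique}
For $1\le p\le2$ and all admissible $n,\alpha,\beta$, the extremal of \eqref{main} is unique up to symmetries. For $p=1$ it is the indicator of the unit ball $B_1$, and
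$S=(n-\beta)\|I_\alpha1_{B_1}\|_q\big/\big(D\,|S^{n-1}|\big)$.
\end{thm}

\begin{thm}\label{nonunique}
In every sufficiently large dimension there are admissible $p>2$, $\alpha>0$ and $\beta$ for which \eqref{main} has two extremals not related by symmetries.
\end{thm}

We do not obtain a closed formula for $S$ when $p\ne1,2$, nor the least $p$ at which uniqueness fails. Below, \emph{decreasing} means nonnegative, radial and nonincreasing. Such functions are taken left-continuous in $r=|x|$.

\begin{proof}[Proof of Theorem \ref{size}]
The first two steps follow the reduction used in \cite{B}.

\step1 rearrangement. One has $[g^*]\le[g]$ (see \cite{AL}, \cite{B}) and
$\|I_\alpha g\|_q\le\|I_\alpha|g|\|_q\le\|I_\alpha g^*\|_q$.
For an extremal these are equalities. Then $g$ has one sign, and the strict Riesz inequality \cite[Theorem 3.9]{LL} makes $|g|$ a translate of $g^*$.

\step2 transfer to the line. For radial $g$ write $g=r^{-\lambda}h(t)$ with $t=\log r$. Polar coordinates give $[g]^p=D\,|S^{n-1}|\,\|h\|_\gamma^p$, where
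\[
\|h\|_\gamma^p=\int_\real\int_0^\infty|\Delta_zh(t)|^p\,d\gamma(z)\,dt,\qquad
\Delta_zh(t)=\frac{h(t)-e^{-\lambda z}h(t+z)}{1-e^{-\lambda z}} .
\]
Here $\gamma$ is the law of $\log|y|$ under the probability density on $|y|>1$ proportional to the integrand of $D$.

The identity $I_\alpha|x|^{-s}=m(s)|x|^{\alpha-s}$, $\alpha<s<n$, determines the Laplace transform of the kernel of $I_\alpha$ in the variable $t$. It gives
\[
I_\alpha g=m(\lambda)\,r^{\alpha-\lambda}\phi(t),\qquad \phi(t)=\E\,h(t+Y),\qquad Y=Y_+-Y_- ,
\]
where $Y_\pm>0$ are independent, with densities proportional to $e^{-\omega_\pm z}(1-e^{-2z})^{\alpha/2-1}$. Their variances are
\begin{equation}\label{var}
\Var Y_\pm=\sum_{k\ge0}\big[(\omega_\pm+2k)^{-2}-(\omega_\pm+\alpha+2k)^{-2}\big].
\end{equation}
Thus $S=m(\lambda)D^{-1/p}|S^{n-1}|^{-\delta}\,\Sigma$, where $\Sigma=\sup\|\phi\|_q/\|h\|_\gamma$.

For decreasing $g$,
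\begin{equation}\label{hardy}
\|\phi\|_p\le\|h\|_p\le\|h\|_\gamma,\qquad
\|h\|_\infty^p\le p\lambda\|h\|_p^p,\qquad
\|\phi\|_\infty^p\le p\,\omega_+\|\phi\|_p^p .
\end{equation}
The first pair follows from the triangle inequality, after truncating $g$ so that $h\in L^p$. The others hold because $e^{-\lambda t}h$ and $e^{-\omega_+t}\phi$ are nonincreasing.

\step3 lower bound. If $\log h$ has Lipschitz constant $\eta\le\lambda$, then
\begin{equation}\label{lip}
0\le\Delta_zh\le(1+\eta/\lambda)\,h .
\end{equation}
Take $h=e^{-\eta|t|}$ with $\eta=\delta\Omega$. Then $\|h\|_\gamma\le e^\delta\|h\|_p$. By \eqref{var}, $\Var Y\le3\Omega^{-2}$, so Jensen's inequality gives $\phi(t)\ge e^{-\sqrt3\delta}h(t+\E Y)$. Finally
$\|h\|_q/\|h\|_p=(\eta/2)^\delta p^{1/p}q^{-1/q}\ge(\eta/2e)^\delta$.
Since $2e^{2+\sqrt3}<84$, we get $\Sigma\ge(\delta\Omega/84)^\delta$.

\step4 upper bound. Let $g$ be decreasing with $\|h\|_p=1$. Then $\|\phi\|_q\le\|\phi\|_\infty^{p\delta}$, so it suffices to prove $\|\phi\|^p_\infty\le5\Omega/\delta$. Note that $\phi(t)^p\le\E\,h(t+Y)^p$.

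Suppose $\alpha\ge2$. Then $Y_\pm$ have log-concave densities, and such a density is bounded by the reciprocal of its standard deviation \cite{Fr}. For the sign with $\omega_\pm=\omega$, the sum \eqref{var} is at least $\omega^{-2}$. It is also at least $\alpha/(2\omega(\omega+\alpha))\ge\delta/(3\omega)$. Hence $\|\phi\|_\infty^p\le\sqrt{3/\delta}\,\Omega$.

Suppose $\alpha<2$. By \eqref{hardy}, $\|\phi\|^p_\infty\le p\,\omega_+\le\min(3,\omega_+)/\delta$. This suffices unless $\omega=\omega_-<1$. In that case use $h^p\le n$ and the fact that $Y_-$ has a decreasing density:
\[
\|\phi\|_\infty^p\le n\,{\mathbb P}(Y_-\le1)\le n\min\Big(1,\frac{4\omega}\alpha\Big)
\le\frac{5n\omega}{\omega+\alpha}\le\frac{5\omega}\delta .
\]
The last inequality uses $\omega_-\ge\beta$. Existence follows from the lemma below.
\end{proof}

\begin{rem}
For fixed $n$ and $p$, Theorem \ref{size} reads
\[
S\asymp[\beta(1-\beta)]^{1/p}\,\frac{\omega_-+\alpha}{\omega_+\omega_-}\;\omega^\delta .
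\]
Letting $\alpha\to0$ recovers the estimate of \cite{MS}. For $p=1$ and fixed $\alpha>0$, the best $c$ grows like $\beta^{-\alpha/n}$ as $\beta\to0$, in place of the rate $\beta^{-1}$ at $\alpha=0$.
\end{rem}

\begin{CpctLem}
Fix $n,p,\beta$ and let $\alpha_k\to\alpha\in(0,\lambda)$. Let $g_k$ be decreasing, with $\|h_k\|_\gamma=1$ and $\|\phi_k\|_{q_k}-\Sigma(\alpha_k)\to0$. After translations in $t$, a subsequence of $h_k$ converges in $L^p$ to the profile of an extremal for $\alpha$.
\end{CpctLem}

\begin{proof}
This is Lieb's argument \cite{Lieb}. By \eqref{hardy}, normalized profiles are bounded in $L^p\cap L^\infty$. The density of $Y$ is continuous in $L^1$ as a function of $\alpha$. So $\|\phi\|_q^q$ is equicontinuous in $\alpha$, and we may assume $\alpha_k=\alpha$.

Since $\|\phi_k\|_q\le\|h_k\|_\infty^{p\delta}$, we can translate so that $h_k(0)\ge c>0$. Helly's theorem gives $h_k\to h\ne0$ a.e.\ along a subsequence, and then $\phi_k\to\phi$ pointwise. The Brezis-Lieb lemma \cite[Theorem 1.9]{LL}, applied to both norms, yields
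\[
1=\|h\|_\gamma^p+\|h_k-h\|_\gamma^p+o(1),\qquad
1\le\|h\|_\gamma^q+\|h_k-h\|_\gamma^q+o(1).
\]
As $q>p$, this forces $\|h_k-h\|_\gamma\to0$.
\end{proof}

\section{Uniqueness for $1\le p\le2$}

We splice two extremals along a sphere, follow the splice through the Euler-Lagrange system, and vary the relative dilation. The last step is in the spirit of the sliding method \cite{BN}. Order-preserving properties of Riesz potentials are also used for uniqueness in \cite{Ch}.

\begin{proof}[Proof of Theorem \ref{unique}]
Let $p=1$ and write a decreasing $g$ as $\int1_{B_r}\,d\nu(r)$. Then $[g]=\int[1_{B_r}]\,d\nu$, and $[1_{B_1}]=D|S^{n-1}|/(n-\beta)$. By Minkowski's inequality and scaling, balls are extremal. Equality requires the functions $I_\alpha1_{B_r}$ to be proportional for $\nu$-a.e.\ $r$, so $\nu$ is a point mass.

Now let $1<p\le2$. We use the Comparison Lemma and the Decay Lemma stated after this proof.

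\step1 the Euler-Lagrange system. Let $\|F\|_*=\sup\int Fg/[g]$, and let $\G F$ be the unique minimizer of $\frac1p[g]^p-\int Fg$ in $\dot W$. Then $[\G F]^{p-1}=\|F\|_*$. The map $\G$ preserves order and is homogeneous of degree $1/(p-1)$. By rearrangement and the equation for $\G F$, it sends positive decreasing functions to positive decreasing functions.

After multiplication by a constant, a decreasing extremal satisfies
\begin{equation}\label{EL}
f=I_\alpha g,\qquad \rho=f^{q-1},\qquad F=I_\alpha\rho,\qquad g=\G F .
\end{equation}
Since $[g]^p=\|f\|_q^q$ and $\|f\|_q=S[g]$, the numbers $[g]$, $\|f\|_q$, $\|F\|_*$ are the same for all such extremals. Also $\rho$ gives equality in the dual inequality $\|I_\alpha\rho\|_*\le S\|\rho\|_{q'}$.

Suppose $g_1$ and $\tilde g$ are two such extremals that are not dilates of each other. Put $g_2=\tau^{-\lambda}\tilde g(\cdot/\tau)$. Then $g_2\ne g_1$ for every $\tau>0$.

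Write $\alpha=ka$ with $k$ an integer and $0<a<2$. The \emph{stages} of \eqref{EL} are $I_{ja}g$ and $I_{ja}\rho$, $0\le j\le k$. They form a cycle, and they carry the respective norms
\[
N(u)=\|I_{(k-j)a}u\|_q/\|f\|_q,\qquad N(u)=\|I_{(k-j)a}u\|_*/\|F\|_* .
\]
At each stage the two extremals give positive decreasing functions $u_1,u_2$ with $N(u_1)=N(u_2)=1$. These are not proportional, since otherwise $g_1=g_2$.

Write $u\prec U$ if $\int_{B_r}u\le\int_{B_r}U$ for all $r$. For decreasing $u$, the norm $N(u)$ is a supremum of integrals against decreasing functions of dual norm one. So $u\prec U$ implies $N(u)\le N(U)$. By Fatou's lemma, $N$ is lower semicontinuous under a.e.\ convergence of nonnegative functions.

\step2 splices. At a stage $v$ put $\psi=v_2/v_1$ and
\[
v^{b,c}=\begin{cases}v_2/c,&r\le b,\\ v_1,&r>b,\end{cases}\qquad
v^b=v^{b,\psi(b)},\qquad v^0=v_1,\qquad Q(v)=\sup_{b\ge0}N(v^b)\ge1 .
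\]
If $\psi(b+)\le c$, then $v^{b,c}\le\lim_{t\downarrow b}v^t$. Hence
\begin{equation}\label{right}
N(v^{b,c})\le Q(v)\qquad\text{if $b=0$ or $\psi(b+)\le c$.}
\end{equation}
Assume $Q(v)<\infty$ and fix $b>0$. Let $c=\min(c_1,c_2)$, where
\[
c_1=\inf_{t\ge b}\psi(t),\qquad
c_2=\inf_{0\le r<b}\ \int_{B_b\setminus B_r}v_2\Big/\int_{B_b\setminus B_r}v_1 .
\]
We have $c_1>0$ because $v^t\ge v_21_{B_b}/\psi(t)$ for $t\ge b$. We have $c_2>0$ because the ratio is continuous and tends to $\psi(b)$ as $r\uparrow b$. The function $V=v^{b,c}$ is decreasing, and we claim that
\begin{equation}\label{cut}
V\le v_2/c,\qquad \int_{B_b\setminus B_r}(V-v_1)\ge0\quad(0\le r<b),\qquad N(V)\le Q(v).
\end{equation}
Only the last assertion needs proof. If $c=c_1$, it follows from $V\le(\psi(t)/c)v^t$ for $t\ge b$. Otherwise $c=c_2<\psi(b)$, and the infimum is attained at some $r\in[0,b)$. Then $\int_{B_t\setminus B_r}(v_2/c-v_1)\le0$ for $r\le t\le b$. So $V\prec v^{r,c}$, and $\psi(r+)\le c$ if $r>0$. Now apply \eqref{right}.

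\step3 passage to the next stage. Let $u=Pv$ be the next stage, with $P=I_a$ or $\G$, and put $U=PV$. Part (a) of the Comparison Lemma gives $U\ge u_1$ for $r>b$. By part (b), $P(v_2/c)-U$ is nonnegative and nondecreasing on $(0,b)$. Since $P(v_2/c)$ is a multiple of $u_2$, the ratio $U/u_2$ is nonincreasing there. If $u_1$ is continuous at $b$, then $U(b)\ge U(b+)\ge u_1(b)$, and therefore
\begin{equation}\label{dom}
U\ge u^b .
\end{equation}
Any other $u^b$ is a limit of splices at continuity points $t\uparrow b$.

For $P=I_a$ we have $N(U)=N(V)$. For $P=\G$, inequality \eqref{main} gives $N(U)\le N(V)^{1/(p-1)}$. In the remaining passage, $\rho^b=(f^b)^{q-1}$, and the dual inequality gives $N(\rho^b)\le N(f^b)^{q-1}$. Extremality is used in these last two bounds. Going around the cycle,
\begin{equation}\label{cycle}
Q(v)\le Q(u)^{q/(p-1)}\qquad\text{for any two stages $u,v$.}
\end{equation}

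By the Decay Lemma, one of the stages $g,\rho$ is integrable for both extremals. Call it $z$. From now on $u=I_\alpha z$, and $v$ is the stage before $u$. As $z_i$ is bounded, decreasing and integrable, $u_i$ is bounded, continuous and strictly decreasing, and
\begin{equation}\label{tail}
u_i(r)\sim C\|z_i\|_1r^{\alpha-n}\qquad(r\to\infty).
\end{equation}
At this stage $N$ is dominated by an $L^s$ norm, with $s=q$ or $s=n/(n-\lambda)$, and $u_i\in L^s$. Put $u^\infty=u_2\|z_1\|_1/\|z_2\|_1$. Then $N(u^b)$ is continuous in $(b,\tau)\in(0,\infty]\times(0,\infty)$.

The norming function $w$ of $u^b$ is a positive multiple of $(u^b)^{q-1}$ or of $\G u^b$. It satisfies $\int wu^b=N(u^b)$, and $\int wU\le N(U)$ for all $U$. Since $v_2\ne cv_1$, the strict part of the Comparison Lemma shows that \eqref{dom} is strict on a set of positive measure. As $w>0$,
\begin{equation}\label{strict}
N(u^b)<Q(v)\qquad\text{for $0<b<\infty$, provided $Q(v)<\infty$.}
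\end{equation}

\step4 small radii. Given $\tau_0>0$, there is $b_0>0$ such that for all $\tau\ge\tau_0$
\begin{equation}\label{small}
\sup_{b\ge b_0}N(u^b)\le1\quad\Longrightarrow\quad Q(u)=1 .
\end{equation}
To see this, first choose $b_0$ so that $u_1/2\le u^b\le2u_1$ for $b\le b_0$ and $\tau\ge\tau_0$. Then $w$ is uniformly comparable to the bounded positive function $\rho_1$ or $g_1$. The hypothesis gives $Q(u)\le2$, so $Q(v)<\infty$.

Let $b\le b_0$ and $M=\int(V-v_1)\ge0$. On $B_b$, the potential $I_a(w1_{B_b})$ decreases with $r$ and $I_a(w1_{B_b^c})$ increases. So \eqref{cut} and \eqref{dom} give
\begin{align*}
N(u^b)-1&\le\int_{B_b}w\,I_a(V-v_1)\le M\,I_a(w1_{B_b})(0)\le Cb^aM,\\
Q(v)-N(u^b)&\ge\int_{B_b^c}w\,I_a(V-v_1)\ge M\,I_a(w1_{B_b^c})(0)\ge M/C .
\end{align*}
Apply these at the radii where $N(u^b)>1$, and use \eqref{cycle}. The result is $Q(u)-1\le C'b_0^a(Q(u)-1)$. This proves \eqref{small} once $b_0$ is small.

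\step5 infinite radius. If $Q(u)=1$, then $N(u^\infty)<1$. Suppose not. Then $\|z_1\|_1=\|z_2\|_1$, so $W(t)=\int_{B_t}(z_2-z_1)$ vanishes at $0$ and $\infty$. Hence $W$ attains its maximum at some $r\in[0,\infty)$.

Put $\hat z=z^{r,1}$. Then $z_2\prec\hat z$. If $r>0$, maximality gives $z_2(r+)\le z_1(r+)$. So $N(\hat z)\le Q(z)=1$ by \eqref{right} and \eqref{cycle}. If $w_2$ is the norming function of $u_2$, it follows that $\int(\hat z-z_2)I_\alpha w_2\le0$. Since $I_\alpha w_2$ is strictly decreasing and $z_2\prec\hat z$, this forces $\hat z=z_2$.

Thus $W$ is constant on $[r,\infty)$, and its maximum is $0$. We may therefore repeat the argument with $r=0$. This gives $z_1=z_2$, a contradiction.

\step6 sliding. The set $\mathcal T=\{\tau:Q(u)=1\}$ is closed in $(0,\infty)$. For $\tau\in\mathcal T$, \eqref{cycle}, \eqref{strict} and Step 5 give $N(u^b)<1$ on the compact interval $[b_0,\infty]$. By continuity and \eqref{small}, $\mathcal T$ is open. Since $\|z_2\|_1$ is a multiple of a positive power of $\tau$, we have $N(u^\infty)>1$ for small $\tau$. Hence $\mathcal T$ is empty.

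On the other hand, for $\tau\ge1$ and $r\le b$, \eqref{tail} gives
\[
u^b(r)\le C\Big[\frac{\tau+b}{(1+b)(\tau+r)}\Big]^{n-\alpha}
\le C\min\Big(\frac1{1+r},\frac1\tau+\frac1b\Big)^{n-\alpha}.
\]
Let $\tau\to\infty$ and $b\to b_*\in[b_0,\infty]$. By dominated convergence, $u^b\to\min(u_1,u_1(b_*))$ in $L^s$, where $u_1(\infty)=0$. This limit has norm less than one. By \eqref{small}, all large $\tau$ belong to $\mathcal T$. This contradiction proves the theorem.
\end{proof}

\begin{CompLem}
Let $P=I_a$ with $0<a<\min(2,n)$, or $P=\G$ with $1<p\le2$. Let $v,\tilde v$ be positive and decreasing. Assume their potentials are finite in the first case, and $\int(v+\tilde v)|x|^{-\lambda}dx<\infty$ in the second.
\begin{itemize}
\item[(a)] If $\tilde v=v$ outside $B_b$ and $\int_{B_b\setminus B_r}(\tilde v-v)\ge0$ for $0\le r<b$, then $P\tilde v\ge Pv$ for $r>b$.
\item[(b)] If $\tilde v=v$ in $B_b$ and $\tilde v\ge v$ outside, then $P\tilde v-Pv$ is nonnegative and nondecreasing on $(0,b)$.
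\end{itemize}
For $P=I_a$ and $\tilde v\ne v$, the inequality in {\rm(a)} and the monotonicity in {\rm(b)} are strict.
\end{CompLem}

The proof is in the Appendix. It is the only place where $p\le2$ is essential.

\begin{DecayLem}
The functions in \eqref{EL} are bounded, and $\int F|x|^{-\lambda}dx<\infty$. If $\omega_+>(p-1)\omega_-$ then $g\in L^1$. Otherwise $\rho\in L^1$.
\end{DecayLem}

\begin{proof}
Test the equation $g=\G F$ with $\min\{(g-g(2R))_+,\,g(R)-g(2R)\}$, and keep only the pairs with $|x|<R$ and $|y|>2R$. This gives a radial form of the Wolff potential estimate (compare \cite{KMS}):
\begin{equation}\label{wolff}
(g(R)-g(2R))^{p-1}\le CR^{-p\lambda}\int_{B_{2R}}F .
\end{equation}
Put $x_j=2^{j\lambda}g(2^j)$, $y_j=2^{j\omega_+}f(2^j)$, $z_j=2^{j\omega_-}F(2^j)$ and $k_j=\min(2^{-j\omega_-},2^{j\omega_+})$. Dyadic decomposition of the potentials and of \eqref{wolff} gives
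\begin{gather*}
y_j\le C\sum_ik_{j-i}x_i,\qquad z_j\le C\sum_ik_{i-j}y_i^{q-1},\\
x_j\le C\sum_{l\ge j}2^{-(l-j)\lambda}\Big(\sum_{i\le l}2^{-(l-i)\lambda}z_i\Big)^{1/(p-1)} .
\end{gather*}
Let $\chi=(q-1)/(p-1)>1$ and $w_j=\min(2^{\ep|j|},K)$, with $\ep$ small. These inequalities imply $\sup w_jy_j\le C\sup w_jy_j^\chi$, with $C$ independent of $K$. Since $f\in L^q$, we have $y_j\to0$ as $|j|\to\infty$, so all but finitely many terms on the right can be absorbed. Letting $K\to\infty$ gives $y_j\le C2^{-\ep|j|}$.

Let $e_x$ be the supremum of the $e$ with $x_j=O(2^{-e|j|})$ at a given end, and define $e_y>0$ likewise. At $+\infty$ the three inequalities give
\[
e_y\ge\min(e_x,\omega_-),\qquad e_x\ge\min\big(\chi e_y,\omega_+/(p-1)\big).
\]
Hence $e_y\ge\min(\omega_-,\omega_+/(p-1))$. If $\omega_+>(p-1)\omega_-$, then $e_x>\omega_-$ and $g\in L^1$. Otherwise $(q-1)e_y>\omega_+$ and $\rho\in L^1$.

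At $-\infty$, using $\omega_->(p-1)\lambda$, we get $e_y\ge\min(e_x,\omega_+)$ and $e_x\ge\min(\chi e_y,\lambda)$. So $e_x>\omega_+$, and $f$ is bounded. Then $\rho$ and $F$ are bounded, and so is $g$ by \eqref{wolff}. Finally $z_j$ decays exponentially at both ends, which gives $\int F|x|^{-\lambda}dx<\infty$.
\end{proof}

\section{Loss of uniqueness for large $p$}

For large $p$ the measure $\gamma$ concentrates at one point $\ell$. The seminorm then hardly penalizes an $\ell$-periodic modulation of $h^p$, while the Riesz potential damps it. We show that the optimal modulation disappears by a jump as $\alpha$ increases.

For a probability density $\mu$ on $\T=\real/{\mathbb Z}$ and a number $\zeta>0$, put
\begin{gather*}
\Ent\mu=\int_\T\mu\log\mu,\qquad R_\mu(s)=\int_\T\mu(y)\log\frac{\mu(y)}{\mu(y+s)}\,dy\ge0,\\
\II(\mu)=\int_0^\infty R_\mu(s)\,e^{-\zeta s}\,\frac{ds}s,\qquad \Phi_a(\mu)=\Ent\mu-a\,\II(\mu).
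\end{gather*}
Shannon entropy, discrete or differential, is denoted by $\HH$. Random variables that are added are independent.

\begin{proof}[Proof of Theorem \ref{nonunique}]
The proof uses the three lemmas that follow it. Take $\zeta,a_0,a_1,d_0,\mu_0$ from the Circle Lemma.

\step1 parameters. For large $\lambda$ put $\ell=\zeta/\lambda$, and define $\beta$ by
\begin{equation}\label{beta}
\frac{\sinh((\lambda+1)\ell)}{\sinh\ell}=1+\frac\lambda\beta .
\end{equation}
Then $0<\beta<1$, and $\beta\to\zeta/\sinh\zeta$ as $\lambda\to\infty$. In dimension $n$ take $p=n/(\lambda+\beta)$. The numbers
\[
\ep=\frac{\alpha+\beta}{\lambda-\alpha},\qquad \kappa=\frac qp=1+\ep,\qquad a=\frac\alpha{2\ep}
\]
do not depend on $n$. For large $\lambda$, $a$ increases with $\alpha\in(0,1)$. Restrict $\alpha$ to the interval on which $a$ runs through $[a_0,a_1]$. There $\alpha\asymp\ep\asymp1/\lambda$. We let $n\to\infty$ first and $\lambda\to\infty$ afterwards. All errors are uniform in $a$.

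Put $\theta=e^{-\zeta}$, and let ${\mathbb P}(J=j)=(1-\theta)\theta^j$ for $j\ge0$. Set
\[
V=\ep^{-1}\ell^2\Var J,\qquad c_\ep=-\tfrac12\log(2\pi V)-1 .
\]

\step2 concentration of $\gamma$. Its density is proportional to $\int_0^\pi\Theta^p\sin^{-2}\vartheta\,d\vartheta$, where
\[
\Theta(z,\vartheta)=\sinh(\lambda z/2)\,(\sin\vartheta)^{\lambda+\beta}\,(\cosh z-\cos\vartheta)^{-\lambda/2-\beta}.
\]
This function does not depend on $n$. It tends to zero at the boundary of $(0,\infty)\times(0,\pi)$ and at infinity. With $k=1+2\beta/\lambda$ and $T=\tanh(\lambda z/2)$, its critical points satisfy
\[
\cosh z-\cos\vartheta=kT\sinh z,\qquad (1+k)\,T\sinh z\cos\vartheta=\sin^2\vartheta .
\]
Eliminating $\vartheta$ gives $k-1=2\sinh z/(\sinh((\lambda+1)z)-\sinh z)$. The left side of \eqref{beta} is strictly increasing in $\ell$, so $z=\ell$. By Laplace's method, $\int\chi\,d\gamma\to\chi(\ell)$ as $n\to\infty$, for every continuous $\chi$ with $|\chi(z)|\le C(z+1/z)$.

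\step3 lower bound. Let $\varphi$ be Lipschitz with $\varphi\le C-c|t|$, and take $h=e^{\varphi/p}$. Use Jensen's inequality and $\E Y_-\to0$ for $\|\phi\|_q$. Use Step 2 and the domination \eqref{lip} for $\|h\|_\gamma$. This gives
\[
\liminf_{n\to\infty}q\log\Sigma\ge\log\int e^{\kappa\E\varphi(t+Y_+)}dt
-\kappa\log\int\exp\frac{\varphi(t)-\theta\varphi(t+\ell)}{1-\theta}\,dt .
\]
The bound extends to $\varphi(t)=-t^2/(2V)+\log\mu(t/\ell)$ for a fixed smooth density $\mu>0$: continue the parabola linearly beyond $|t|=R$ and let $R\to\infty$.

A Gaussian of variance comparable to $V$ averages a bounded $\ell$-periodic function with error $O(e^{-c/\ep})$. Up to that error, completing squares turns the right side into
\[
\frac12\log\frac{2\pi V}\kappa-\frac\kappa2\log(2\pi V)-\frac{\kappa\ep}2-\frac{\kappa\Var Y_+}{2V}
+\log\int_\T e^{\kappa\E\log\mu(y+Y_+/\ell)}dy .
\]
By \eqref{var}, $\Var Y_+/V=O(\ep^2)$. The density of $Y_+/\ell$, multiplied by $2s/\alpha$, tends to $e^{-\zeta s}$ and is at most $Ce^{-\zeta s/2}$. So the last term is $\ep\Ent\mu-\frac\alpha2\II(\mu)+o(\ep)$. Thus, as $\lambda\to\infty$,
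\begin{equation}\label{lower}
\liminf_{n\to\infty}q\log\Sigma\ge\ep\big[c_\ep+\Phi_a(\mu)+o(1)\big].
\end{equation}

\step4 upper bound. For a decreasing extremal, let $X$ have density $\phi^q/\int\phi^q$. Let $\mu_X$ and $\mu$ be the densities of $X/\ell$ and $(X+Y_+)/\ell$ modulo one. Let $K$ and $\xi$ be the integer and fractional parts of $X/\ell$. Apply the chain rule for entropy, and in the second line condition further on $Y_+$:
\begin{align*}
\HH(X)&=\log\ell-\Ent\mu_X+\HH(K\mid\xi),\\
\HH(X+Y_++\ell J)&\ge\log\ell-\Ent\mu+\HH(K+J\mid\xi).
\end{align*}

The variable $Y_+$ is $-\frac12$ times the logarithm of a beta variable. It is infinitely divisible, with L\'evy density
\[
\frac{e^{-\lambda z}(e^{\alpha z}-1)}{z(1-e^{-2z})}\ge\frac\alpha2\,\frac{e^{-\lambda z}}z .
\]
So $Y_+/\ell$ has a compound Poisson summand with jump measure $\nu=\frac\alpha2e^{-\zeta s}s^{-1}1_{s>s_0}\,ds$, for any $s_0>0$. Add this summand last. Along its semigroup, $\frac d{dt}\Ent\mu_t=-\int R_{\mu_t}d\nu$. Convolution does not increase $\Ent$ or $R$. Integrating over $0<t<1$ and letting $s_0\to0$, we obtain
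$\Ent\mu_X-\Ent\mu\ge\frac\alpha2\II(\mu)$.

The Entropy Lemma and the Lattice Lemma now give
\begin{equation}\label{upper}
q\log\Sigma\le\ep\big[c_\ep+\Phi_a(\mu)+o_{\lambda\to\infty}(1)\big]+o_{n\to\infty}(1).
\end{equation}

\step5 the jump. Fix $0<\eta<\min(d_0^2/16,\Phi_{a_0}(\mu_0))$. Compare \eqref{upper} with \eqref{lower} for the test densities $1$ and $\mu_0$. For a fixed large $\lambda$ and all large $n$, the density $\mu$ of every decreasing extremal satisfies
\[
\Phi_a(\mu)\ge\max\{0,\Phi_a(\mu_0)\}-\eta,\qquad a_0\le a\le a_1 .
\]
Let $d=\|\mu-1\|_1$. Dilating the extremal only rotates $\mu$, so it does not change $d$. Pinsker's inequality says $\Ent\mu\ge d^2/2$. The Circle Lemma therefore gives
\[
d>d_0\ \text{ at }a=a_0,\qquad d\ne d_0\ \text{ for all }a,\qquad d<d_0\ \text{ at }a=a_1 .
\]
If the extremal were unique up to symmetries for each $\alpha$ in our interval, then $d$ would be a function of $\alpha$. By the Compactness Lemma it would be continuous. This is impossible.
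\end{proof}

\begin{CircLem}
There are $\zeta>0$, $0<a_0<a_1$, $d_0>0$ and a smooth density $\mu_0>0$ such that:
\begin{itemize}
\item[(i)] $\Phi_{a_0}(\mu_0)>0$;
\item[(ii)] $\Phi_a(\mu)\le-\frac18\Ent\mu$ if $a\ge a_0$ and $\|\mu-1\|_1\le d_0$;
\item[(iii)] $\Phi_{a_1}(\mu)\le-\Ent\mu$.
\end{itemize}
Here $\mu$ is any bounded probability density.
\end{CircLem}

\begin{proof}
Put $L=\sum_{j\ge2}e^{-\zeta j}/j$ and
\[
\II_0=\int_0^1R_\mu(s)\,\frac{ds}s,\qquad \II_1=\int_0^1R_\mu(s)\,ds=\int_\T(\mu-1)\log\mu\ge\Ent\mu .
\]
Since $R_\mu$ is periodic,
$L\II_1+e^{-\zeta}\II_0\le\II\le(L+1)\II_1+\II_0$.
Take $a_0=3/(4L)$ and $a_1=2/L$. Then (iii) holds.

Choose a smooth $\mu_0\ge\frac12$ with $\Ent\mu_0>3\log2$. Then $\II_1(\mu_0)\le\Ent\mu_0+\log2<\frac43\Ent\mu_0$. As $L\to\infty$ when $\zeta\to0$, (i) holds for small $\zeta$. Fix such a $\zeta$.

For (ii), write $\Ent\mu=\int\Xi(\mu)$ with $\Xi(t)=t\log t-t+1$. On $(0,4]$ one has $\log t\le3(t-1)/(t+2)$, which is equivalent to $(t-1)\log t\ge\frac32\Xi(t)$. Hence
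\[
a_0L\II_1\ge\tfrac98\int_{\mu\le4}\Xi(\mu).
\]
Next, $R_\mu(s)=\int\mu(y+s)\,\Xi\big(\mu(y)/\mu(y+s)\big)\,dy$. If $\mu(y)>4$ and $\mu(y+s)\le2$, the integrand is at least $2\Xi(\mu(y)/2)\ge c\,\Xi(\mu(y))$. The set $\{\mu>2\}$ has measure at most $d_0$, so
\[
\II_0\ge c\log(1/d_0)\int_{\mu>4}\Xi(\mu).
\]
For small $d_0$ the two bounds give $a_0\II\ge\frac98\Ent\mu$.
\end{proof}

The next lemma is a form of the classical passage from Young's inequality to entropy; see \cite{DCT}.

\begin{EntLem}
With the parameters of Step 1 and $\lambda$ fixed, every decreasing extremal satisfies, uniformly as $n\to\infty$,
\[
q\log\Sigma\le\HH(X)-\kappa\,\HH(X+Y_++\ell J)+o(1).
\]
\end{EntLem}

\begin{proof}
Constants may depend on $\lambda$ but not on $n$. Normalize $\|\phi\|_q=1$, and put $\varrho=\phi^q$, $u=\phi^{q-1}$ and $v=\int\Delta_zh\,d\gamma$. Then $\|v\|_p\le\|h\|_\gamma=1/\Sigma\le C^{1/p}$, by Step 3. The definition of $v$ reads
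\[
h=(1-\theta_n)v+\theta_n\int h(\cdot+z)\,d\pi_n(z),
\]
where $(1-\theta_n)^{-1}=\int(1-e^{-\lambda z})^{-1}d\gamma$, and $\pi_n$ is the probability measure proportional to $(e^{\lambda z}-1)^{-1}\gamma$. By Step 2, $\theta_n\to\theta$ and $\pi_n$ concentrates at $\ell$.

Iterating gives $\phi(t)=\int v(t+z)M_n(z)\,dz$. Here $M_n$ is the density of $Y$ plus a geometric number of independent steps with law $\pi_n$. The $M_n$ have bounded first moments and converge in $L^1$ to the density $M$ of $Y_++\ell J$. For a fixed $s>1$ they inherit from the density of $Y_+$ the bound $\sum_j\|M_n\|_{L^s[j,j+1]}\le C$.

For $w\ge0$ write $w_j=\int_j^{j+1}w$. The map $(c_j)\mapsto M_n*\sum c_jw1_{[j,j+1]}/w_j$ has norm at most $1$ from $\ell^1$ to $L^1$, and at most $C$ from $\ell^s$ to $L^s$. Interpolation gives $\|M_n*w\|_{p'}\le C^{1/p}\|(w_j)\|_{p'}$. So for every measurable set $E$,
\begin{equation}\label{sets}
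\int_E\varrho=\int v\,M_n*(u1_E)\le\Sigma^{-1}\|M_n*(u1_E)\|_{p'}\le C^{1/p}\big\|\big((u1_E)_j\big)\big\|_{p'} .
\end{equation}
For $E=\{\varrho>T\}$, the right side is at most $C^{1/p}T^{-1/q}\int_E\varrho$. Hence $\varrho\le C$. Next let $E$ be the union of the unit intervals with $\varrho_j\le T$. Since $u_j\le\varrho_j^{1/q'}$, we get $\int_E\varrho\le CT^{1-1/\kappa}$.

It follows that, for a fixed small $\eta>0$, each of the functions $w=\varrho$, $u$, $M_n*u$, $M*\varrho$ satisfies
\[
w\le C,\qquad \int w^{1-\eta}\le\sum_jw_j^{1-\eta}\le C .
\]
On this class $\HH(w)=-\int w\log w$ is uniformly continuous in $L^1$, and $\int w^{1+t}=\int w-t\HH(w)+O(t^2)$ as $t\to0$. Also $\|u-\varrho\|_1\to0$. Therefore
\[
\int(M_n*u)^{p'}=1+\frac1q\HH(\varrho)-\frac1p\HH(M*\varrho)+o(1/p).
\]
By \eqref{sets} with $E=\real$, $\Sigma\le\|M_n*u\|_{p'}$. The lemma follows.
\end{proof}

For each fixed $n$, monotonicity of $e^{-\omega_+t}\phi$ gives $\sup_{[j,j+1]}\varrho\le C_n\varrho_{j-1}$. So the densities $\mu_X$ and $\mu$ in Step 4 are bounded, and all entropies there are finite.

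\begin{LatLem}
As $\ep\to0$, uniformly over integer-valued $K$ of finite entropy,
\[
\HH(K)-(1+\ep)\HH(K+J)\le\ep\Big[\frac12\log\frac{\ep}{2\pi\Var J}-1+o(1)\Big].
\]
\end{LatLem}

\begin{proof}
We use two standard facts about independent variables. The first is
\[
\HH(Z_1+Z_2+Z_3)-\HH(Z_1+Z_2)\le\HH(Z_2+Z_3)-\HH(Z_2),
\]
valid for discrete and differential entropy (\cite{KV}, \cite{Ma}). The second is the entropy power inequality $e^{2\HH(Z_1+Z_2)}\ge e^{2\HH(Z_1)}+e^{2\HH(Z_2)}$ for densities on $\real$ (see \cite{DCT}).

Fix $0<s<1$. Let $J_k$ be a sum of $k=\lfloor s/\ep\rfloor$ copies of $J$, and let $U,U'$ be uniform on $[0,1]$. Both $\HH(J_k)=\HH(J_k+U)$ and $\HH(J_k+U+U')$ equal $\frac12\log(2\pi ek\Var J)+o(1)$. The upper bound is the Gaussian maximum of entropy. The lower bound follows from the local limit theorem and Fatou's lemma.

Put $x=e^{2\HH(J_k)-2\HH(K)}$. The first fact, used twice, and then the second give
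\begin{align*}
k\big[\HH(K+J)-\HH(K)\big]&\ge\HH(K+J_k)-\HH(K)\\
&\ge\HH(K+U+J_k+U')-\HH(K)-o(1)\ge\tfrac12\log(1+x)-o(1).
\end{align*}
So the left side in the lemma, divided by $\ep$, is at most
\[
-\HH(J_k)+\tfrac12\log x-\tfrac1{2s}\log(1+x)+o(1).
\]
The maximum over $x$ occurs at $x=s/(1-s)$. It equals $\frac12\log(\ep/(2\pi\Var J))-1+O(s)+o(1)$. Let $s\to0$.
\end{proof}

\section*{Appendix: Proof of the comparison lemma}

For $P=I_a$, the function $|x|^{a-n}$ is strictly subharmonic away from the origin. So the spherical mean of $|x-y|^{a-n}$ is a positive, strictly increasing function of the smaller of the two radii. This gives (b) directly and (a) after an integration by parts, with strictness in both.

For $P=\G$ we prove the same monotonicity for the Green matrix of a discretized linearization. The hypothesis below is the $2\times2$ case of the condition on circular minors for planar electrical networks \cite{CIM}.

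\begin{NetLem}
Place the vertices $1,\dots,N+1$ in order on a circle. Let $c_{ij}=c_{ji}>0$ satisfy
\begin{equation}\label{circ}
c_{ik}c_{jl}\le c_{ij}c_{kl}\qquad\text{whenever $i,j,k,l$ are distinct and in cyclic order.}
\end{equation}
Let $G$ be the inverse of the operator $H\mapsto\big(\sum_jc_{ij}(H_i-H_j)\big)_{i\le N}$, with $H_{N+1}=0$. Then $G$ is symmetric, and $0\le G_{ik}\le G_{jk}$ for $i<j\le k\le N$.
\end{NetLem}

\begin{proof}
Eliminating a vertex $z$ at which $H$ is harmonic replaces $c_{ij}$ by $c_{ij}+w_iw_j/\sum w$, where $w_i=c_{iz}$. This preserves \eqref{circ} provided
\[
T=c_{ij}w_kw_l+c_{kl}w_iw_j-c_{ik}w_jw_l-c_{jl}w_iw_k\ge0 .
\]
If $z$ lies between $j$ and $k$, write
\[
T=w_k(c_{ij}w_l-c_{jl}w_i)+w_j(c_{kl}w_i-c_{ik}w_l).
\]
If $z$ lies between $i$ and $j$, write
\[
c_{kl}T=(c_{kl}w_j-c_{jl}w_k)(c_{kl}w_i-c_{ik}w_l)+w_kw_l(c_{ij}c_{kl}-c_{ik}c_{jl}).
\]
In each case every bracket is nonnegative by \eqref{circ}. The other two arcs follow by exchanging $(i,j)$ with $(k,l)$.

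Put $H=G_{\cdot k}$ and $l=N+1$. The maximum principle gives $0\le H\le H_k$, so assume $i<j<k$. Eliminate all vertices except $i,j,k,l$. If $H_i>H_j$, the equations at $i$ and $j$ give
\[
\frac{c_{jk}}{c_{jk}+c_{jl}}<\frac{H_j}{H_k}<\frac{H_i}{H_k}<\frac{c_{ik}}{c_{ik}+c_{il}} .
\]
This contradicts $c_{ik}c_{jl}\le c_{jk}c_{il}$.
\end{proof}

\begin{proof}[Proof of the Comparison Lemma for $\G$]
For $r<t$, the mean of $|x-y|^{-n-p\beta}$ over $|x|=r$, $|y|=t$ is
\[
K(r,t)=t^{-n-p\beta}\,{}_2F_1\Big(\frac{n+p\beta}2,\,1+\frac{p\beta}2;\,\frac n2;\,\frac{r^2}{t^2}\Big).
\]
The series has positive coefficients. So $K$ is strictly increasing in $r$ and strictly decreasing in $t$, and the series is log-convex in $\log(r/t)$.

\step1 discretization. Let $r_i=ib/L$ for $0\le i\le N=L^2$. Put $A_i=\{r_{i-1}<|x|\le r_i\}$ and $A_{N+1}=\{|x|>r_N\}$. Define symmetric weights by
\[
K_{ij}=|A_i||A_j|K(r_{i-1},r_j)\quad(i<j\le N),\qquad
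K_{i,N+1}=|A_i|\int_{A_{N+1}}K(r_{i-1},|y|)\,dy .
\]
For $i<j<k<l$, monotonicity gives $K_{ik}K_{jl}\le K_{ij}K_{kl}$, and log-convexity gives $K_{ik}K_{jl}\le K_{jk}K_{il}$. Thus \eqref{circ} holds for $K_{ij}$.

For step functions $u$ with $u_{N+1}=0$, put $E_L(u)=2\sum_{i<j}K_{ij}|u_i-u_j|^p$. Let $\G_Lv$ minimize the strictly convex functional $\frac1pE_L(u)-\int uv$.

\step2 the minimizer is strictly decreasing. First minimize over the cone $u_1\ge\dots\ge u_{N+1}=0$. Suppose $u_i=\dots=u_j$ is a maximal block with $i<j$. Let $\bar v_l$ be the mean of $v$ on $A_l$. For $l\le N$ in the block, minus the $l$th partial derivative, divided by $|A_l|$, is
\[
R_l=\bar v_l+2\sum_{k<i}\frac{K_{kl}}{|A_l|}(u_k-u_l)^{p-1}-2\sum_{k>j}\frac{K_{lk}}{|A_l|}(u_l-u_k)^{p-1}.
\]
If $j=N+1$, then $R_i>0$. Otherwise $R_l$ is strictly decreasing along the block, and $\sum|A_l|R_l=0$ because the whole block can move. Again $R_i>0$. Raising $u_i$ slightly then lowers the functional, a contradiction. So the minimizer is interior to the cone, and it equals $\G_Lv$.

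\step3 linearization. Let $u(s)=\G_L((1-s)v+s\tilde v)$ for $0\le s\le1$. By Step 2 and the implicit function theorem,
\[
\dot u_i=\sum_jG_{ij}\int_{A_j}(\tilde v-v),
\]
where $G$ is the Green matrix of $c_{ij}=2(p-1)K_{ij}|u_i-u_j|^{p-2}$. For $i<j<k<l$,
\[
(u_i-u_k)(u_j-u_l)=(u_i-u_j)(u_k-u_l)+(u_j-u_k)(u_i-u_l).
\]
Since $p\le2$, the factors $|u_i-u_j|^{p-2}$ satisfy \eqref{circ}. Hence so do the $c_{ij}$. The Network Lemma now gives (b) for $\G_L$, and gives (a) after summation by parts.

\step4 convergence. Let $u=\G_Lv$. The pairs of cells meeting $B_R$ and $B_{2R}^c$ give $(u(R)-u(2R))^pR^{p\lambda}\le CE_L(u)$. Summing dyadically, $u(r)\le CE_L(u)^{1/p}r^{-\lambda}$. Since $E_L(u)=\int uv$ and $\int v|x|^{-\lambda}dx<\infty$, both $E_L(u)$ and $r^\lambda u(r)$ are bounded uniformly in $L$.

By Helly's theorem, $\G_Lv\to u_\infty$ a.e.\ along a subsequence. Fatou's lemma and dominated convergence show that $\frac1p[u_\infty]^p-\int u_\infty v$ is at most the lower limit of the discrete minima.

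Conversely, let $g=\min\{(\G v-\eta)_+,1/\eta\}$. Our weights use the least value of $K$ on each pair of bounded cells. So by Jensen's inequality, the cell averages $\bar g$ satisfy $E_L(\bar g)\le[g]^p\le[\G v]^p$ for large $L$. Letting $L\to\infty$ and then $\eta\to0$, the upper limit of the discrete minima is at most the true minimum.

Hence $u_\infty=\G v$. The same holds for $\tilde v$, and (a) and (b) pass to the limit.
\end{proof}

\end{document}
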